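# Weak and strong mass oscillation are equivalent: a universal bound for the fermionic signature operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finster and Reintjes constructed the fermionic signature operator $S_m$ under the strong mass oscillation property. We prove that the spacetime inner product of mass-integrated Dirac waves is bounded, with sharp constant $1$, on every slab of every globally hyperbolic spacetime. It follows that the weak and strong mass oscillation properties are equivalent, and that convergence of the spacetime integral alone gives a unique mass decomposition with $\|S_m\|\le1$. We then prove the strong property for a class of asymptotically ultrastatic and expanding spacetimes without symmetries, where $S_m=P^{\rm in}_m+P^{\rm out}_m-1$. We remove the smallness assumption from the Hadamard theorem of Finster, Murro and Röken and extend it to curved spacetimes. Finally, we show that arbitrarily small perturbations of de Sitter space destroy the Hadamard property.

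## 1. Introduction

### 1.1 Setting

We follow [FR]. Let $(M,g)$ be a globally hyperbolic spin manifold of signature $(+,-,\dots,-)$ with spin scalar product $\prec\cdot|\cdot\succ$. Let $\mathcal D=i\gamma^j\nabla_j+\mathscr B$, where $\mathscr B$ is a smooth symmetric potential. Cauchy surfaces are smooth and spacelike, with future unit normal $\nu$. Put
$$(u|v)_\Sigma=2\pi\int_\Sigma\prec u|\gamma(\nu)v\succ d\mu_\Sigma,\qquad \langle u|v\rangle_\Omega=\int_\Omega\prec u|v\succ d\mu_M .\tag{1}$$
The first product defines the Hilbert space $\mathcal H_m$ of solutions of $\mathcal D\psi_m=m\psi_m$.

Fix a bounded open interval $I$ and let $\mathcal H=\int_I^\oplus\mathcal H_m\,dm$. Let $\mathcal F\subset\mathcal H$ consist of the families with Cauchy data in $C_0^\infty(\Sigma\times I)$. A *domain* is a subspace $\mathcal H^\infty\subset\mathcal F$ that is invariant under multiplication by $C^\infty(I)$ and whose values are dense in each $\mathcal H_m$. Set
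$$(T\psi)_m=m\psi_m,\qquad \mathfrak p\psi=\int_I\psi_m\,dm,\qquad Q(\psi,\phi)=\langle\mathfrak p\psi|\mathfrak p\phi\rangle_M .$$
Consider the following conditions, for all $\psi,\phi\in\mathcal H^\infty$:

- **(L)** $\prec\mathfrak p\psi|\mathfrak p\phi\succ$ is integrable on $M$;
- **(W1)** $|Q(\psi,\phi)|\le c(\psi)\|\phi\|$;
- **(W2)** $Q(T\psi,\phi)=Q(\psi,T\phi)$;
- **(S)** $|Q(\psi,\phi)|\le c\int_I\|\psi_m\|\,\|\phi_m\|\,dm$.

The *weak mass oscillation property* is (L), (W1) and (W2). The *strong* property is (L) and (S).

### 1.2 Previous results

**Structure.** The main theorem of [FR] (Theorem 4.2) says that (S) is equivalent to (W2) together with boundedness of $Q$. It is also equivalent to a representation $Q(\psi,\phi)=\int_I(\psi_m|S_m\phi_m)\,dm$ with uniformly bounded $S_m$. The fermionic projector is then the quasi-free state given by
$$P^{\rm FP}_m=1_{[0,\infty)}(S_m).$$
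From the weak property, [FR] obtains only a densely defined symmetric operator. The two properties are also treated as distinct in [DM] and in the book [FKT].

When the properties fail, a *mass decomposition* with an extra principal value term has been computed by separation of variables in three geometries. These are exterior Schwarzschild [FRö], the flat de Sitter patch [DFMR], and Reissner–Nordström [FK].

**Validity.** The strong property is known in the following cases:

- ultrastatic spacetimes, and de Sitter space with finitely many spatial modes [FR];
- plane electromagnetic waves [FR2];
- Minkowski space with $|\mathscr B(t)|_{C^2}\le c(1+|t|)^{-2-\varepsilon}$ [FMR].

**Hadamard property.** This is known in several explicitly solvable cases, including de Sitter space [DFMR]. Without symmetry, the best result I know is [FMR]. It treats Minkowski space with the decay just stated, and assumes $\int|\partial_t^k\mathscr B|_{C^0}dt<\infty$ for all $k$ and $\int|\mathscr B|_{C^0}dt<\sqrt2-1$. Counterexamples are known for the construction in finite lifetime [FL].

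### 1.3 New results

A *slab* $\Omega$ is the region between a Cauchy surface $\Sigma^-$ and a Cauchy surface $\Sigma^+$ in its future. An *exhaustion* is an increasing sequence of slabs $\Omega_n$, with boundaries $\Sigma_n^\pm$, whose union is $M$. Exhaustions exist by [BS]. We use a weaker condition than (L):

- **(C)** $Q(\psi,\phi):=\lim_n\langle\mathfrak p\psi|\mathfrak p\phi\rangle_{\Omega_n}$ exists for all $\psi,\phi\in\mathcal H^\infty$.

Under (L), this holds for every exhaustion, with the same limit. Write $q_\varepsilon(x)=x/(x^2+\varepsilon^2)$.

**Theorem A.** *Let $M$, $\mathscr B$ and $I$ be arbitrary.*

*(a) For every slab $\Omega$ and all $\psi,\phi\in\mathcal F$,*
$$|\langle\mathfrak p\psi|\mathfrak p\phi\rangle_\Omega|\le\|\psi\|\,\|\phi\| .$$
*Every exhaustion has a subsequence satisfying (C). If (C) holds on one domain, it holds on $\mathcal F$.*

*(b) Assume (C). There are bounded, weakly measurable families of operators $S_m$ on $\mathcal H_m$ and $\Phi_{m,m'}:\mathcal H_{m'}\to\mathcal H_m$, unique almost everywhere, such that on $\mathcal F$*
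$$Q(\psi,\phi)=\int_I(\psi_m|S_m\phi_m)\,dm+\frac1{2\pi i}\lim_{\varepsilon\downarrow0}\iint_{I^2}q_\varepsilon(m-m')\,(\psi_m|\Phi_{m,m'}\phi_{m'})\,dm\,dm'.\tag{2}$$
*They satisfy $S_m=S_m^*$, $\|S_m\|\le1$ and $\|\Phi_{m,m'}\|\le2$.*

*(c) Assume (C). The following are equivalent:*

- *condition (W2);*
- *condition (S);*
- *condition (S) with $c=1$;*
- *$\Phi=0$;*
- *$\|\mathfrak p\psi\|^2_{\Sigma_n^+}-\|\mathfrak p\psi\|^2_{\Sigma_n^-}\to0$ for all $\psi\in\mathcal H^\infty$.*

*In particular, the weak and strong mass oscillation properties are equivalent.*

Thus (W1) and the boundedness hypothesis of [FR, Theorem 4.2] are automatic, and $S_m$ does not depend on the domain. The operator of [FR, §3] is bounded. Its closure therefore satisfies the commutation hypothesis that was added to [FR, Proposition 3.4] after publication. The constant $1$ is attained in Minkowski space.

The papers [FRö, FK] state the bound $2$ in their examples, and [FRö] lists eigenvalues of modulus above $1$. I believe this reflects an overall normalisation: at total reflection their formula gives $2$, where Minkowski space gives $1$. I have not retraced those computations, and nothing here depends on them.

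**Tame ends.** Suppose the future of some Cauchy surface is $[0,\infty)\times\Sigma$, with metric $dt^2-R(t)^2h_t$, and that all slices $\Sigma_t$ are Cauchy surfaces. Identify spinors by parallel transport along $\partial_t$ and absorb the square root of the volume density. By [BGM], the Dirac equation becomes an equation on $\mathfrak h=L^2(\Sigma)$:
$$i\dot u=H_m(t)u,\qquad H_m=L_m+V,\qquad L_m=aD+m\beta,\qquad a=1/R .$$
Here $\beta=\gamma(\partial_t)=\beta^*=\beta^{-1}$. The operator $D(t)$ is the spatial Dirac operator of $h_t$, which anticommutes with $\beta$, and $V=-\beta\mathscr B$. A part of $V$ that anticommutes with $\beta$, such as a magnetic potential, may be moved into $aD$. The products (1) become $2\pi\langle u,v\rangle$ and $\int\langle u,\beta v\rangle\,dt$.

We call this future end *tame* if the following hold.

1. Each $D(t)$ is essentially self-adjoint on $C_0^\infty$. The closures have a common domain $\mathfrak h^1$, with graph norms uniformly equivalent to a fixed norm $\|\cdot\|_1$. The map $t\mapsto D(t)\in\mathcal L(\mathfrak h^1,\mathfrak h)$ is $C^1$.
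2. The function $\kappa=|\dot a|+\|\dot D\|_{\mathfrak h^1\to\mathfrak h}+\|V\|_{\mathfrak h\to\mathfrak h}+\|V\|_{\mathfrak h^1\to\mathfrak h^1}$ is integrable.

Tame past ends are defined in the same way on $(-\infty,0]$. We say $M$ *has tame ends* if it consists of a tame past end, a slab, and a tame future end. Nothing is assumed on the slab. Let $U_m(t)$ be the propagator from time $0$ to time $t$ in an end.

**Theorem B.** *Let $M$ have tame ends, and let $\bar I\subset(0,\infty)$. Then the strong mass oscillation property holds with the maximal domain $\mathcal F$. The strong limits*
$$P_m^{\rm out/in}=\lim_{t\to\pm\infty}U_m(t)^*\,1_{(0,\infty)}(L_m(t))\,U_m(t)$$
*exist and define projections on $\mathcal H_m$. On Cauchy data they are strongly continuous in $m$, and*
$$S_m=P^{\rm in}_m+P_m^{\rm out}-1 .\tag{3}$$

For de Sitter space, (3) is [FR, Lemma 6.6]. Here are two classes of tame ends.

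(i) The metric $h_t=h$ is any complete metric, $V=0$, and $1/R$ has bounded variation. The operator $D$ is time-independent and may contain any smooth magnetic potential. It is essentially self-adjoint by [Ch]. This covers both examples of [FR], with no restriction on the number of modes.

(ii) $\Sigma$ is compact or $\mathbb R^n$, and $h_t$ is uniformly equivalent to a fixed metric (Euclidean on $\mathbb R^n$). The map $t\mapsto h_t\in C^1_b$ is $C^1$, and
$$\int\big(|\dot a|+\|\dot h_t\|_{C^1}+\|V(t)\|_{C^1}\big)\,dt<\infty .$$
To see that this is tame, note that the transported $h_t$-orthonormal frames solve $\dot e=-\frac12h^{-1}\dot h\,e$. The coefficients of $D(t)$ are smooth functions of $e$ and its first spatial derivatives. Hence $\|\dot D\|_{H^1\to L^2}\le C\|\dot h\|_{C^1}$, and the elliptic estimate gives $\mathfrak h^1=H^1$ with uniform constants.

In Minkowski space, (ii) requires only $\int|\mathscr B(t)|_{C^1}dt<\infty$.

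**Theorem C.** *Let $M$ have tame ends with $R\equiv1$. On both ends, let $t\mapsto H_m(t)\in\mathcal L(\mathfrak h^1,\mathfrak h)$ be smooth, with all derivatives of order $\ge1$ integrable. Then $P_m^{\rm FP}$ is Hadamard for every $m>0$.*

In class (ii) it suffices that $\|\partial_t^kh\|_{C^1}+\|\partial_t^kV\|_{C^0}$ be integrable for all $k\ge1$. So Theorem C gives the Hadamard theorem of [FMR], in wave front set form, without the bound $\sqrt2-1$. It also allows metrics that converge like $|t|^{-\mu}$ for any $\mu>0$.

The proof shows that the in and out states are Hadamard. Gérard and Stoskopf [GS] proved this step for asymptotically static spacetimes of bounded geometry, with symbol estimates on all derivatives. We give a different proof because we do not control higher spatial derivatives.

The authors of [FMR] hoped that the construction gives Hadamard states in generic spacetimes. The last theorem shows that the strong mass oscillation property does not suffice for this.

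**Theorem D.** *Let $g=dt^2-R(t)^2g_{S^3}$ and $\mathscr B=0$, where $R>0$ is smooth and equals $\cosh t$ for large $|t|$. The strong mass oscillation property holds for $\bar I\subset(0,\infty)$. If $\ell=\int_{\mathbb R}dt/R$ is not an odd multiple of $\pi$, then $P_m^{\rm FP}$ is not Hadamard for any $m>0$.*

De Sitter space has $\ell=\pi$, so arbitrarily small compactly supported perturbations are covered.

## 2. Proof of Theorem A

### 2.1 The slab identity

We use the variable dual to the mass, familiar as Fock–Schwinger proper time. Let $\widehat{\mathcal H}=\int^\oplus_{\mathbb R}\mathcal H_m\,dm\supset\mathcal H$. For a Cauchy surface $\Sigma$ define
$$(W_\Sigma\psi)(\tau)=(2\pi)^{-1/2}\int e^{im\tau}\,\psi_m|_\Sigma\,dm .$$
By current conservation and Plancherel's theorem, $W_\Sigma$ is unitary from $\widehat{\mathcal H}$ onto $L^2(\mathbb R;L^2(\Sigma))$.

The self-adjoint operator $X_\Sigma=W_\Sigma^*\tau W_\Sigma$ acts as $i\partial_m$ on the data on $\Sigma$, so it preserves $\mathcal F$. Let $G_\Sigma$ be the compression of $\operatorname{sgn}X_\Sigma$ to $\mathcal H$. It is a self-adjoint contraction.

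**Lemma 1.** *For every slab and all $\psi,\phi\in\mathcal F$,*
$$\langle\mathfrak p\psi|\mathfrak p\phi\rangle_\Omega=\tfrac12\big(\psi\,\big|\,(G_{\Sigma^+}-G_{\Sigma^-})\phi\big),\tag{4}$$
$$2\pi\int_I\langle\psi_m|\phi_m\rangle_\Omega\,dm=\big(\psi\,\big|\,(X_{\Sigma^+}-X_{\Sigma^-})\phi\big).\tag{5}$$

*Proof.* The Dirac equation gives $\nabla_j\prec\psi_m|\gamma^j\phi_{m'}\succ=i(m-m')\prec\psi_m|\phi_{m'}\succ$. All supports meet $\Omega$ in one compact set. The divergence theorem therefore yields
$$(\psi_m|\phi_{m'})_{\Sigma^+}-(\psi_m|\phi_{m'})_{\Sigma^-}=2\pi i\,(m-m')\,\langle\psi_m|\phi_{m'}\rangle_\Omega.\tag{6}$$
Define
$$j(\tau)=\iint e^{-i\tau(m-m')}\langle\psi_m|\phi_{m'}\rangle_\Omega\,dm\,dm',$$
$$\rho_\Sigma(\tau)=\big(W_\Sigma\psi(\tau)\,\big|\,W_\Sigma\phi(\tau)\big)_\Sigma=\frac1{2\pi}\iint e^{-i\tau(m-m')}(\psi_m|\phi_{m'})_\Sigma\,dm\,dm'.$$
Both are Schwartz functions, since the kernels lie in $C_0^\infty(I^2)$. By (6),
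$$\rho_{\Sigma^+}-\rho_{\Sigma^-}=-j'.$$
Integrating against $\operatorname{sgn}\tau$ gives $2j(0)$ on the right, which proves (4). Integrating against $\tau$ gives $\int j$, and Fourier inversion proves (5). ∎

### 2.2 Part (a)

The bound follows from (4). The claim about subsequences follows from weak sequential compactness of the contractions on a separable Hilbert space.

For the last claim, the uniform bound reduces us to showing that a domain is dense in $\mathcal H$. Identify every $\mathcal H_m$ with the space $\mathfrak k$ of data on a fixed Cauchy surface. Choose a countable subset of $\mathcal H^\infty$ that is dense for the supremum norm of $C_0(I;\mathfrak k)$. Its values are dense in $\mathfrak k$ for each $m$.

Suppose $\phi\perp\mathcal H^\infty$. Invariance under $C^\infty(I)$ gives $(\phi_m|\psi_m)=0$ almost everywhere, for each $\psi$ in this subset. Hence $\phi=0$.

### 2.3 Part (b)

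We use a monotonicity argument from the theory of positive commutators [K68].

Define unitary operators $K^\Sigma_{m,m'}$ on $\mathfrak k$ by $(\psi_m|K^\Sigma_{m,m'}\phi_{m'})=(\psi_m|\phi_{m'})_\Sigma$. The bounded weakly measurable functions $I^2\to\mathcal L(\mathfrak k)$ form the dual of the separable space of integrable trace-class-valued functions. After passing to a subsequence, we may therefore assume
$$G_{\Sigma_n^\pm}\to G_\pm\ \text{ weakly},\qquad K^{\Sigma_n^\pm}\to K^\pm\ \text{ weak-}*.$$
All these limits have norm at most $1$. By (4), $Q(\psi,\phi)=\frac12(\psi|(G_+-G_-)\phi)$.

The functions $\rho_{\Sigma_n^\pm}$ converge pointwise and boundedly to
$$\rho_\pm(\tau)=\frac1{2\pi}\iint e^{-i\tau(m-m')}(\psi_m|K^\pm_{m,m'}\phi_{m'})\,dm\,dm'.$$
Since $\int|\rho_\Sigma|\le\|\psi\|\|\phi\|$, Fatou's lemma gives $\rho_\pm\in L^1$. Also $\rho_\pm\ge0$ when $\phi=\psi$.

For an operator $G$ write $G(\tau)=e^{-i\tau T}Ge^{i\tau T}$. Under $W_\Sigma$, the operator $e^{i\tau T}$ is a translation, so $(\psi|G_\Sigma(\tau)\phi)=\int\operatorname{sgn}(s-\tau)\rho_\Sigma(s)\,ds$. Subtract this from its value at $\tau=0$ and pass to the limit:
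$$\big(\psi\,\big|\,(G_\pm-G_\pm(\tau))\phi\big)=2\int_0^\tau\rho_\pm(s)\,ds.\tag{7}$$

Thus $G_\pm(\tau)$ is a decreasing family of self-adjoint contractions. It has strong limits as $\tau\to+\infty$ and as $\tau\to-\infty$. Let $A_\pm$ be the mean of these two limits. It is a self-adjoint contraction commuting with all $e^{i\tau T}$. Hence it is a direct integral of self-adjoint contractions $A_{\pm,m}$.

By (7) and dominated convergence,
$$(\psi|(G_\pm-A_\pm)\phi)=\lim_{\varepsilon\downarrow0}\int\operatorname{sgn}(s)\,e^{-\varepsilon|s|}\rho_\pm(s)\,ds=\frac1{\pi i}\lim_{\varepsilon\downarrow0}\iint q_\varepsilon(m-m')(\psi_m|K^\pm_{m,m'}\phi_{m'})\,dm\,dm' .$$
This proves (2) and the bounds, with $S_m=\frac12(A_{+,m}-A_{-,m})$ and $\Phi=K^+-K^-$.

For uniqueness, note that $xq_\varepsilon(x)\to1$ boundedly for $x\ne0$. Any representation (2) therefore implies
$$2\pi i\,\big(Q(T\psi,\phi)-Q(\psi,T\phi)\big)=\iint(\psi_m|\Phi_{m,m'}\phi_{m'})\,dm\,dm'.\tag{8}$$
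This determines $\Phi$, and then (2) determines $S_m$.

### 2.4 Part (c)

By (8) and density of the domain, (W2) is equivalent to $\Phi=0$. By (6), the difference $\|\mathfrak p\psi\|^2_{\Sigma_n^+}-\|\mathfrak p\psi\|^2_{\Sigma_n^-}$ converges to (8) with $\phi=\psi$. By polarisation, the last condition is also equivalent to $\Phi=0$.

If $\Phi=0$, then (2) gives (S) with $c=1$. Conversely, assume (S), and let $\theta,\theta'\in C_0^\infty(I)$ have disjoint supports. The left side of (8) vanishes on all pairs $(\theta\psi,\theta'\phi)$ with $\psi,\phi\in\mathcal H^\infty$. Hence $\Phi=0$ almost everywhere off the diagonal, and so almost everywhere. ∎

## 3. Proof of Theorem B

**Lemma 2.** *Let $A_n$ be self-adjoint operators on a Hilbert space. Let $A$ be a bounded, injective, self-adjoint operator on a closed subspace $\mathcal K$. Suppose $A_n\phi\to A\phi$ for $\phi$ in a dense subspace of $\mathcal K$. Then $(\operatorname{sgn}A_n)\phi\to(\operatorname{sgn}A)\phi$ for all $\phi\in\mathcal K$.*

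*Proof.* For non-real $z$ and $\phi$ in the dense subspace,
$$(A_n-z)^{-1}(A-z)\phi-\phi=(A_n-z)^{-1}(A-A_n)\phi\to0 .$$
So the resolvents converge on $\mathcal K$, and the spectral measures of each $\phi\in\mathcal K$ converge weakly. The limit measure has no atom at $0$. Hence $(\phi|\operatorname{sgn}(A_n)\phi)\to(\phi|\operatorname{sgn}(A)\phi)$.

Polarisation gives convergence of all matrix elements in $\mathcal K$. Since $\operatorname{sgn}A$ is unitary and $\|\operatorname{sgn}A_n\|\le1$, the convergence is strong. ∎

We work in the future end. Constants are uniform in $t\ge0$ and $m\in I$. Put $m_0=\inf I>0$. Anticommutation gives
$$L_m^2=a^2D^2+m^2,\qquad DL_m=L_{-m}D,\qquad \beta L_m+L_m\beta=2m.\tag{9}$$
The function $a$ is bounded, and $\|\dot L_m\|_{\mathfrak h^1\to\mathfrak h}\le C\kappa$.

**Step 1: energy estimate.** For a smooth spatially compact solution, (9) gives
$$\tfrac d{dt}\|Du\|^2=2\operatorname{Re}\langle Du,\dot Du-iDVu\rangle\le C\kappa\|u\|_1^2 .$$
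By Gronwall's inequality,
$$\|u(t)\|_1\le C\|u(0)\|_1.\tag{10}$$

**Step 2: condition (L).** Let $(u_m)$ represent an element of $\mathcal F$, and put $\mathcal E=\int_I\|u_m(0)\|_1^2\,dm$. We claim that
$$\int_0^\infty\|\mathfrak pu(t)\|^2\,dt\le C\mathcal E.\tag{11}$$
Let $J=\langle L_mu_m,u_{m'}\rangle+\langle u_m,L_{m'}u_{m'}\rangle$. Since $L_m^2-L_{m'}^2=m^2-m'^2$,
$$\dot J=i(m^2-m'^2)\langle u_m,u_{m'}\rangle+r,\tag{12}$$
where
$$\begin{aligned}r={}&2\langle u_m,\dot Lu_{m'}\rangle+i\langle L_mVu_m,u_{m'}\rangle+i\langle Vu_m,L_{m'}u_{m'}\rangle\\&-i\langle L_mu_m,Vu_{m'}\rangle-i\langle u_m,L_{m'}Vu_{m'}\rangle .\end{aligned}$$
The Fourier transform of $q_\varepsilon$ is bounded by $\pi$. Changing variables to $m^2$, we obtain for $f,f'\in L^2(I;\mathfrak h)$
$$\Big|\iint q_\varepsilon(m^2-m'^2)\langle f_m,f'_{m'}\rangle\,dm\,dm'\Big|\le\frac\pi{2m_0}\|f\|\,\|f'\| .$$

Multiply (12) by $q_\varepsilon(m^2-m'^2)$ and integrate over $[0,t]\times I^2$. By (10), the boundary terms from $J$ are at most $C\mathcal E$, and the contribution of $r$ is at most $C\mathcal E\int\kappa$. As $\varepsilon\downarrow0$, the remaining term tends to $i\int_0^t\|\mathfrak pu\|^2$. This proves (11).

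By Cauchy–Schwarz, $\prec\mathfrak p\psi|\mathfrak p\phi\succ$ is integrable on the end. The same holds in the past end, and the support in the middle slab is compact. So (L) holds on $\mathcal F$.

**Step 3: the out projection.** We drop the index $m$. By (9), $L^{-1}$ is uniformly bounded on $\mathfrak h$ and on $\mathfrak h^1$. Hence $\partial_t(L^{-1})=-L^{-1}\dot LL^{-1}$ has norm at most $C\kappa$ from $\mathfrak h^1$ to $\mathfrak h$. For $u\in C_0^\infty$, (10) gives
$$\big\|\tfrac d{dt}U^*L^{-1}Uu\big\|=\big\|\big(\partial_t(L^{-1})+i[V,L^{-1}]\big)Uu\big\|\le C\kappa\|u\|_1 .$$
Thus $U^*L^{-1}U$ converges strongly to a bounded self-adjoint operator $\Lambda_m$. On each vector the convergence is uniform in $m$, so $\Lambda_m$ is strongly continuous in $m$.

The operator $\Lambda_m$ is injective. Indeed, if $\Lambda_mw=0$, then for $u\in C_0^\infty$
$$\langle w,u\rangle=\langle U^*L^{-1}Uw,\;U^*LUu\rangle\to0,$$
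because the second factor is bounded by (10).

By Lemma 2, $U^*(\operatorname{sgn}L)U\to\operatorname{sgn}\Lambda_m$ strongly, and $\operatorname{sgn}\Lambda_m$ is strongly continuous in $m$. So $P_m^{\rm out}$ exists, and $2P_m^{\rm out}-1=\operatorname{sgn}\Lambda_m$.

**Step 4: the limit of $G_{\Sigma_t}$.** As in scattering theory, we compute an asymptotic velocity, here that of $\tau$. By (5), for $\phi\in\mathcal F$,
$$(X_{\Sigma_t}\phi)_m=(X_{\Sigma_0}\phi)_m+\int_0^tU_m(s)^*\beta\,U_m(s)\,\phi_m\,ds.\tag{13}$$

By (9), $\zeta=\beta-mL^{-1}$ anticommutes with $L$. So $Y=\frac i2\zeta L^{-1}$ satisfies $i[L,Y]=\zeta$. The operator $Y$ is uniformly bounded, and $\|\dot Y\|_{\mathfrak h^1\to\mathfrak h}\le C\kappa$. Integrating
$$\tfrac d{dt}U^*YUu=U^*\big(\zeta+\dot Y+i[V,Y]\big)Uu$$
gives $\|\int_0^tU^*\zeta Uu\,ds\|\le C\|u\|_1$ for $u\in C_0^\infty$. With Step 3, this shows that $t^{-1}\int_0^tU^*\beta U\,ds\to m\Lambda_m$ strongly.

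By (13) and dominated convergence, $t^{-1}X_{\Sigma_t}\phi\to(m\Lambda_m\phi_m)_{m\in I}$. Lemma 2 now gives
$$G_{\Sigma_t}\to\int_I^\oplus(2P_m^{\rm out}-1)\,dm\qquad(t\to+\infty).$$
In the past end we divide (13) by $|t|=-t$ and obtain $G_{\Sigma_t}\to-\int_I^\oplus(2P_m^{\rm in}-1)\,dm$. By (4),
$$Q(\psi,\phi)=\int_I\big(\psi_m\,\big|\,(P^{\rm in}_m+P^{\rm out}_m-1)\phi_m\big)\,dm .$$
This proves (3) and (S). ∎

## 4. Proof of Theorem C

Fix $m>0$.

### 4.1 The Hadamard condition

Let $\mathcal N^\pm$ be the two halves of the cone of nonzero null covectors. We label them so that $e^{-iEt}$ with $E>0$ corresponds to $\mathcal N^+$.

Let $k_m$ be the causal fundamental solution, so that $\langle f|\psi\rangle_M=(k_mf|\psi)$ for test spinors $f$ [FR, Proposition 2.2]. For an orthogonal projection $P$ on $\mathcal H_m$, put $P_+=P$ and $P_-=1-P$. Its two-point functions are $\omega^\pm(f,f')=(P_\pm k_mf|P_\pm k_mf')$. The Hadamard condition is $\operatorname{WF}'(\omega^\pm)\subset\mathcal N^\pm\times\mathcal N^\pm$ (see [GS]). It is equivalent to
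$$\operatorname{WF}(P_\pm\psi)\subset\mathcal N^\pm\quad\text{for all }\psi\in\mathcal H_m.\tag{H}$$

We recall the argument, which follows [SVW]. Let $f_\xi=e^{ix\cdot\xi}f$ in a chart. Let $\xi$ range over a closed cone that avoids $\mathcal N^\pm$ over $\operatorname{supp}f$. The Hadamard condition makes $\|P_\pm k_mf_\xi\|^2=\omega^\pm(f_\xi,f_\xi)$ decay rapidly, which gives (H).

Conversely, (H) and the uniform boundedness principle give the same decay. By Cauchy–Schwarz, both covectors of any point of $\operatorname{WF}'(\omega^\pm)$ then lie in $\mathcal N^\pm\cup0$. The two wave front sets are therefore disjoint. So each lies in the wave front set of $\omega^++\omega^-=k_m$, where neither covector vanishes.

We use two further facts.

- **Propagation of singularities** [DH, De]. For a solution of a normally hyperbolic system, and hence of the Dirac equation, each Sobolev wave front set lies in the null cone and is invariant under the null geodesic flow.
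- **Smooth differences.** If $P$ and $P'$ satisfy (H), then $P-P'$ has range in the smooth solutions. Indeed, $(P-P')\psi=(P'_--P_-)\psi$ has wave front set in $\mathcal N^+\cap\mathcal N^-=\emptyset$.

### 4.2 The in and out states

**Lemma 3.** *Under the hypotheses of Theorem C, $P^{\rm out}$ and $P^{\rm in}$ satisfy (H).*

*Proof.* We treat a unit vector $\psi\in\operatorname{ran}P^{\rm out}$. The other three cases follow by reversing the sign of the frequency or the direction of time.

*Setup.* Both $H(t)$ and $L(t)$ converge in $\mathcal L(\mathfrak h^1,\mathfrak h)$. Their limits agree because $V$ is integrable. So the graph norms of $H(t)$ and $L(t)$ are uniformly equivalent to $\|\cdot\|_1$ for large $t$. Let $\mathfrak h^{-1}$ be the dual of $\mathfrak h^1$. Symmetric operators $\mathfrak h^1\to\mathfrak h$ extend to operators $\mathfrak h\to\mathfrak h^{-1}$ with the same norm.

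Fix a large $t_0$ and put $\delta=\int_{t_0}^\infty\|\dot H\|_{\mathfrak h^1\to\mathfrak h}\,dt$. Choose a smooth nondecreasing $\vartheta:\mathbb R\to[t_0,\infty)$ that is constant for $t\le t_0$ and equals $t$ for $t\ge t_0+1$. Set $\tilde H=H\circ\vartheta$. Its total variation is at most $\delta$, and its derivatives lie in $L^1\cap L^\infty$.

By Kato's theorem [K53], a $C^1$ family of self-adjoint operators with common domain has a unitary propagator preserving that domain. Here its norm on $\mathfrak h^1$ is at most $Ce^{C\delta}$, and by duality the same holds on $\mathfrak h^{-1}$. Let $u$ be the solution of $i\dot u=\tilde Hu$ on $\mathbb R$ that agrees with $\psi$ for $t\ge t_0+1$. Below, $C$ is independent of $t_0$ and $j$, while $C_N$ may depend on $t_0$ and $N$.

Choose $\chi\in C_0^\infty((-2,-\frac12))$ with $\sum_{j\in\mathbb Z}\chi(2^{-j}E)=1$ for $E<0$. The operator $\Delta_j=\chi(2^{-j}i\partial_t)$ is convolution with $b_j(s)=2^jb(2^js)$, where $b$ is a Schwartz function. Put
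$$u_j=\Delta_ju,\qquad c_j=\sup_t\|u_j(t)\|\le C,\qquad \tilde c_j=\sum_{|l-j|\le2}c_l .$$
Then $(i\partial_t-\tilde H)u_j=f_j$, where $f_j=[\Delta_j,\tilde H]u$.

*Behaviour at infinity.* For fixed $s$, Duhamel's formula gives $u(t-s)-e^{isL(t)}u(t)\to0$ in $\mathfrak h^{-1}$ as $t\to\infty$. Integrating against $b_j(s)$ gives $u_j(t)-\chi(2^{-j}L(t))u(t)\to0$. Since $\psi\in\operatorname{ran}P^{\rm out}$, we have $\|1_{(-\infty,0)}(L(t))u(t)\|\to0$. Hence $u_j(t)\to0$ in $\mathfrak h^{-1}$.

Duhamel's formula from $t=+\infty$ now yields
$$\|u_j\|_{L^\infty\mathfrak h^{-1}}\le C\|f_j\|_{L^1\mathfrak h^{-1}}.$$
We also have $\|u_j\|\le C\|(\tilde H+i)u_j\|_{-1}$ and $\tilde Hu_j=i\dot u_j-f_j$. By Bernstein's inequality in $t$, for $j\ge0$,
$$c_j\le C\big(2^j\|f_j\|_{L^1\mathfrak h^{-1}}+\|f_j\|_{L^\infty\mathfrak h^{-1}}\big).\tag{14}$$

*The commutator.* Write $u=\tilde u_j+r_j$ with $\tilde u_j=\sum_{|l-j|\le2}u_l$. We have
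$$[\Delta_j,\tilde H]\tilde u_j(t)=\int b_j(s)\big(\tilde H(t-s)-\tilde H(t)\big)\tilde u_j(t-s)\,ds .$$
The norm $\|\tilde H(t-s)-\tilde H(t)\|$ is at most $\delta$, and its integral over $t$ is at most $|s|\delta$. So this term contributes at most $C\delta\tilde c_j$ to (14).

The bounded function $r_j$ has no frequencies in $2^j(-4,-\frac14)$. Let $H^{<j}=\theta(2^{-j}i\partial_t)\tilde H$, where $\theta\in C_0^\infty((-\frac18,\frac18))$ equals $1$ near $0$. Then $\Delta_jr_j=0$ and $\Delta_j(H^{<j}r_j)=0$. Therefore
$$[\Delta_j,\tilde H]r_j=\Delta_j\big((\tilde H-H^{<j})r_j\big).$$
By Taylor's formula, $\tilde H-H^{<j}$ is $O(2^{-jN})$ in $L^1\cap L^\infty$ for every $N$. Altogether,
$$c_j\le C\delta\,\tilde c_j+C_N2^{-jN}\qquad(j\ge0).$$

*Conclusion.* Given $N\ge1$, choose $t_0$ so that $5C\delta\le2^{-2N-1}$. The numbers $d_j=2^{jN}\sup_{l\ge j}c_l$ satisfy $d_j\le\frac12d_{j-2}+C_N$, so they are bounded.

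Thus $u^-=\sum_{j\ge0}u_j$ satisfies $\partial_t^{N-1}u^-\in L^\infty\mathfrak h$. The difference $u-u^-$ has time frequencies only in $[-1,\infty)$, so it has no wave front set where $E<0$. Since $\partial_t$ is elliptic where $E\neq0$, the solution $\psi$ is microlocally $H^{N-1}$ on $\mathcal N^-$ over $\{t>t_0+1\}$.

Every inextendible null geodesic enters this region. By propagation of singularities, $\psi$ is microlocally $H^{N-1}$ on all of $\mathcal N^-$. As $N$ is arbitrary, $\operatorname{WF}(\psi)\subset\mathcal N^+$. ∎

### 4.3 The fermionic projector

Put $Z=P^{\rm out}-P^{\rm in}$. By Lemma 3, its range consists of smooth solutions. By (3), we have the standard identity for a pair of projections (see [ASS]):
$$S_m^2+Z^2=1 .$$
On $[-1,1]$ we can write $1_{[0,\infty)}(x)=\frac12(1+x)+(1-x^2)F(x)$. Here $F(x)=\pm\frac1{2(1+|x|)}$, with the plus sign for $x\ge0$, is a bounded Borel function. Therefore
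$$P^{\rm FP}_m=P^{\rm out}-\tfrac12Z+Z^2F(S_m).$$
So $P^{\rm FP}_m-P^{\rm out}$ has range in the smooth solutions, and $P_m^{\rm FP}$ satisfies (H). No spectral gap of $S_m$ is needed. ∎

## 5. Proof of Theorem D

Both ends are tame, so Theorem B applies. We work with Cauchy data at $t=0$. The space $\mathfrak h$ is an orthogonal sum of two-dimensional blocks on which $\beta=\sigma_3$ and $D=\lambda\sigma_1$. Here $\sigma_k$ are the Pauli matrices, and $\lambda$ runs through $\frac32,\frac52,\dots$ with finite multiplicities [FR, §6].

Let $\eta=\int_t^\infty a$, $\eta_+=\int_0^\infty a$ and $\eta_-=\int_{-\infty}^0a$, so that $\ell=\eta_++\eta_-$. On a block the Dirac equation reads
$$\partial_\eta u=i(\lambda\sigma_1+mR\,\sigma_3)u.\tag{15}$$

*Averaging.* On a compact $\eta$-interval where $R$ is $C^1$, the propagator of (15) is
$$e^{i\lambda(\eta-\eta')\sigma_1}+O(1/\lambda).\tag{16}$$
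Indeed, $y=e^{-i\lambda\eta\sigma_1}u$ solves $y'=imR\,e^{-2i\lambda\eta\sigma_1}\sigma_3y$, and one integration by parts gives (16).

*The model equation.* Replace $R$ by $1/\eta$ and put $z=\lambda\eta$. Then (15) becomes $w'=i(\sigma_1+\frac mz\sigma_3)w$. By the Bessel recurrences, it has the solution
$$w(z)=\sqrt z\,\big(J_{im-1/2}(z),\ iJ_{im+1/2}(z)\big)^T .$$
Its norm is constant, and its second component tends to $0$ as $z\to0$. So $Y_0=2ww^*/|w|^2-1$ tends to $\sigma_3$ as $z\to0$.

The asymptotics $J_\mu(z)=\sqrt{2/(\pi z)}\,\big(\cos(z-\frac{\mu\pi}2-\frac\pi4)+O(1/z)\big)$ give
$$w(z)=\sqrt{2/\pi}\;e^{iz\sigma_1}e^{\pi m\sigma_1/2}\binom10+O(1/z).$$
Hence
$$Y_0(z)=\tanh(\pi m)\,\sigma_1+\operatorname{sech}(\pi m)\,e^{2iz\sigma_1}\sigma_3+O(1/z).$$

*Comparison with the model.* Let $Y(\eta)=U(t)(2P^{\rm out}-1)U(t)^*$ on the block. It evolves by conjugation with the propagator of (15). It tends to $\sigma_3$ as $\eta\to0$, because $\operatorname{sgn}L_m(t)\to\sigma_3$.

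Near $\eta=0$ we have $R=1/\sin\eta$, so $R-1/\eta$ is bounded. Duhamel's formula gives $\|Y(\eta_0)-Y_0(\lambda\eta_0)\|\le C\eta_0$, uniformly in $\lambda$. On $[\eta_0,\eta_+]$, both propagators have the form (16). Letting $\lambda\to\infty$ and then $\eta_0\to0$, we obtain
$$2P^{\rm out}-1=Y_0(\lambda\eta_+)+o(1).$$
The substitution $u(t)\mapsto\overline{u(-t)}$ gives $2P^{\rm in}-1=\overline{Y_0(\lambda\eta_-)}+o(1)$. By (3), as $\lambda\to\infty$,
$$S_m=\tanh(\pi m)\,\sigma_1+\operatorname{sech}(\pi m)\cos(\lambda\ell)\,e^{i\lambda(\eta_+-\eta_-)\sigma_1}\sigma_3+o(1).\tag{17}$$

Suppose $\cos(\lambda\ell)\to0$ along half-integers. The addition formula forces $\sin\ell=0$, and even multiples of $\pi$ give $|\cos\lambda\ell|=1$. So $\ell$ would be an odd multiple of $\pi$, which we excluded. Hence the second term of (17), which anticommutes with $\sigma_1$, does not tend to zero.

Each block of $S_m$ is traceless and Hermitian, and nonzero for large $\lambda$. Its sign is then a positive multiple of it. So the blocks of $P_m^{\rm FP}$ do not converge to $\frac12(1+\sigma_1)$.

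*Comparison with a Hadamard state.* We use the deformation argument of Fulling, Narcowich and Wald. Choose a smooth $\tilde R>0$ that equals $R$ near $t=0$ and equals $1$ for $|t|\ge1$. Let $\tilde P$ be its out projection, acting on data at $t=0$.

By Lemma 3, $\tilde P$ satisfies (H) for $\tilde R$. By propagation of singularities it also satisfies (H) for $R$. By (16), its blocks are $\frac12(1+\sigma_1)+O(1/\lambda)$.

If $P_m^{\rm FP}$ were Hadamard, then $P_m^{\rm FP}-\tilde P$ would map $L^2(S^3)$ into $C^\infty(S^3)$. It would be compact by the closed graph theorem and Rellich's theorem. Its blocks would then tend to zero, a contradiction. ∎

## References

- [ASS] J. Avron, R. Seiler, B. Simon, *The index of a pair of projections*, J. Funct. Anal. 120 (1994).
- [BGM] C. Bär, P. Gauduchon, A. Moroianu, *Generalized cylinders in semi-Riemannian and spin geometry*, Math. Z. 249 (2005).
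- [BS] A. Bernal, M. Sánchez, *Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes*, Commun. Math. Phys. 257 (2005).
- [Ch] P. Chernoff, *Essential self-adjointness of powers of generators of hyperbolic equations*, J. Funct. Anal. 12 (1973).
- [De] N. Dencker, *On the propagation of polarization sets for systems of real principal type*, J. Funct. Anal. 46 (1982).
- [DFMR] C. Dappiaggi, F. Finster, S. Murro, E. Radici, *The fermionic signature operator in de Sitter spacetime*, arXiv:1902.09144.
- [DH] J. Duistermaat, L. Hörmander, *Fourier integral operators II*, Acta Math. 128 (1972).
- [DM] N. Drago, S. Murro, *A new class of fermionic projectors: Møller operators and mass oscillation properties*, arXiv:1607.02909.
- [FK] F. Finster, C. Krpoun, *The fermionic signature operator in the Reissner–Nordström geometry in horizon-penetrating coordinates*, arXiv:2605.30176.
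- [FKT] F. Finster, S. Kindermann, J.-H. Treude, *Causal Fermion Systems: An Introduction to Fundamental Structures, Methods and Applications*, arXiv:2411.06450.
- [FL] C. Fewster, B. Lang, *Pure quasifree states of the Dirac field from the fermionic projector*, arXiv:1408.1645.
- [FMR] F. Finster, S. Murro, C. Röken, *The fermionic projector in a time-dependent external potential: mass oscillation property and Hadamard states*, arXiv:1501.05522.
- [FR] F. Finster, M. Reintjes, *A non-perturbative construction of the fermionic projector on globally hyperbolic manifolds II – Space-times of infinite lifetime*, arXiv:1312.7209.
- [FR2] F. Finster, M. Reintjes, *The fermionic signature operator and Hadamard states in the presence of a plane electromagnetic wave*, arXiv:1609.04516.
- [FRö] F. Finster, C. Röken, *The fermionic signature operator in the exterior Schwarzschild geometry*, arXiv:1812.02010.
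- [GS] C. Gérard, T. Stoskopf, *Hadamard property of the in and out states for Dirac fields on asymptotically static spacetimes*, arXiv:2108.11955.
- [K53] T. Kato, *Integration of the equation of evolution in a Banach space*, J. Math. Soc. Japan 5 (1953).
- [K68] T. Kato, *Smooth operators and commutators*, Studia Math. 31 (1968).
- [SVW] A. Strohmaier, R. Verch, M. Wollenberg, *Microlocal analysis of quantum fields on curved space-times: analytic wave front sets and Reeh–Schlieder theorems*, J. Math. Phys. 43 (2002).
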